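\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\swapnumbers
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\def\BC{{\mathbb C}}\def\BG{{\mathbb G}}\def\BL{{\mathbb L}}
\def\BQ{{\mathbb Q}}\def\BZ{{\mathbb Z}}
\def\CF{{\mathcal F}}\def\CH{{\mathcal H}}
\def\bmu{{\boldsymbol\mu}}\def\z{\zeta}\def\om{\omega}\def\al{\alpha}
\DeclareMathOperator{\Deg}{Deg}\DeclareMathOperator{\Feg}{Feg}
\DeclareMathOperator{\Fr}{Fr}\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\Uch}{Uch}
\def\Nr{N^{\operatorname{ref}}}\def\Nh{N^{\operatorname{hyp}}}

\title[Uniqueness of split spetses]
{Uniqueness of split spetses for primitive reflection groups}
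\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be a primitive irreducible spetsial reflection group. Brou\'e, Malle
and Michel proved that their axioms for the unipotent characters of the split
spets of $W$ have exactly one solution, up to signs. Their proof of uniqueness
is a computer search through the possible parameters of cyclotomic Hecke
algebras. We replace that search, for all these groups, by a lemma on power
sums of roots of unity.

Only the uniqueness half of the theorem receives a new proof. The existence
half, namely that the published tables satisfy the axioms, is quoted, and we
use some divisibility properties of the tabulated degrees.
\end{abstract}

\maketitle
\tableofcontents

\section{From finite reductive groups to spetses}

Let $G$ be a split reductive group over $\mathbb F_q$, with Weyl group $W$. By
the work of Lusztig, the unipotent characters of $G$ are indexed by a set which
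depends on $W$ alone. Each has a degree, given by a polynomial in $q$, and a
Frobenius eigenvalue. They fall into Harish-Chandra series, and also into
families. If $\z$ is a regular eigenvalue of $w\in W$, the characters whose
degree polynomial does not vanish at $\z$ are governed by a cyclotomic Hecke
algebra of the centralizer of $w$. This goes back to \cite{Lu1} for Coxeter
elements and was developed in \cite{BrMa} and \cite{blocks}.

Data with the same formal properties were attached to the other finite Coxeter
groups by Lusztig \cite{Lu2}, and to the imprimitive spetsial groups by Malle
\cite{Ma}. Brou\'e, Malle and Michel \cite{BMM} turned these properties into
axioms. Their main theorem says that the axioms have a unique solution, up to
the signs of the cuspidal degrees, when $W$ is primitive, irreducible and
spetsial. This covers the cyclic and symmetric groups and the groups $G_n$ with
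\[
 n\in\{4,6,8,14,23,24,25,26,27,28,29,30,32,33,34,35,36,37\}.
\]

Their proof, the only one we know of, finds the parameters of the Hecke algebras
by elimination. It lists the possible exponents of the parameters, runs through
the ways of attaching them to roots of unity, and tests the results by computer
against the characters already found. For $G_{27}$, one step starts from
$34650$ candidates.

Our aim is to show that no search is needed for uniqueness. The axioms prescribe
one Schur element of each cyclic Hecke algebra involved. Taking its logarithm
shows that two sets of parameters with this Schur element cannot differ in only
one or two degrees (Lemma~\ref{key}). This settles all the algebras whose
centralizer is not cyclic. It then settles the cyclic ones, because the
characters still unaccounted for occupy at most two degrees. The exception is
$G_{27}$, where they occupy three, and a second Schur element finishes the
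argument. The same lemma determines the relative Hecke algebras needed for
$G_{26}$ and $G_{32}$.

\emph{This falls short of an independent proof of the whole theorem.} We have
found no way to avoid the verification that the tables of \cite{BMM} satisfy
the axioms. We take those tables as one solution and prove that there is no
other. Everything that we use about them is collected in \S\ref{input}. No
uniqueness statement from \cite{BMM} is used.

Several ideas below come from \cite[\S\S5--6]{BMM}: counting the parameters of
each degree with the family identity, locating a parameter by a Frobenius
eigenvalue, treating $G_{26}$ and $G_{32}$ by Harish-Chandra theory, and using
the family identity to see that no character is missing. For the relation
between parameters and degrees in the cyclic case see also \cite{BrMa} and
\cite[\S9]{Cr}. Our contribution is Lemma~\ref{key} and its applications.

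We use the following notation.
\begin{itemize}
\item $\z_e:=\exp(2\pi i/e)$, and $\bmu_e$ is the group it generates. As a
reflection group of rank one it is written $Z_e$.
\item $\Nr_W$ and $\Nh_W$ count the reflections and the reflecting hyperplanes
of $W$. The centre $ZW$ of an irreducible $W$ is viewed as a group of scalars.
\item $P_W:=\prod_i(x^{d_i}-1)/(x-1)$, where the $d_i$ are the degrees of $W$.
\item $\delta(f)$ is the sum of the valuation and the degree of a nonzero
Laurent polynomial $f$. Rational exponents are allowed.
\end{itemize}

\medskip\noindent\textsc{A particular case.}
Take $W=G_4$ and $\z=\z_3$, so that the centralizer is $Z_6$, and put
$y=\z^{-1}x$. The parameters have the form $\om^{-1}y^{2-n(\om)}$ for
$\om\in\bmu_6$, with $n(1)=0$. The family identity shows that the other values
of $n$ are $1,1,2,2,2$. The prescribed Schur element is
\[
 \prod_{\om\ne1}(1-\om y^{n(\om)})
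 =\frac{(1-\z_3y^4)(1-y^6)}{(1-\z_3y)(1-y)}\,.
\]
By the coefficient of $y$, the two roots $\om$ with $n(\om)=1$ have sum
$-1-\z_3$. So they are $-1$ and $-\z_3$, and the algebra is determined.

\section{Hecke algebras of cyclic groups}

\subsection{Schur elements}

We work under the standing assumptions of \cite[\S2.5]{BMM} on Hecke algebras
and their canonical traces; the existence of these traces has now been proved
in \cite{CCPP}. In particular, the multiset of Schur elements $S_\chi$ of a Hecke
algebra of $W$ does not change if the parameters attached to a class of
hyperplanes are permuted or multiplied by a common factor. At the group algebra,
$S_\chi$ specializes to $|W|/\chi(1)$.

For a cyclic group the irreducible characters correspond to the parameters. The
Schur element of a parameter $u$ is $\prod_{u'\ne u}(1-u/u')$, where $u'$ runs
over the other parameters \cite[Bem.~2.4]{BrMa}.

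\begin{definition}
A \emph{level function} is a map $n:\bmu_e\to\BQ_{\ge0}$ with $n(1)=0$. We write
$J_t:=n^{-1}(t)$.
\end{definition}

The cyclic algebras below have parameters $u_\om=u_1\om^{-1}y^{-n(\om)}$
($\om\in\bmu_e$) for a level function $n$. The Schur element of $u_\al$ is then
\begin{equation}\label{schur}
 S_\al=\prod_{\om\ne\al}\bigl(1-\al^{-1}\om\,y^{n(\om)-n(\al)}\bigr),
\end{equation}
and it satisfies
\begin{equation}\label{delta}
 S_\al|_{y=1}=e,\qquad \delta(S_\al)=\sum_\om n(\om)-e\,n(\al).
\end{equation}
For a second level function $n'$ we write $J'_t$ and $S'_\al$.

\subsection{Comparing two level functions}

\begin{lemma}\label{key}
Let $n\ne n'$ be level functions on $\bmu_e$, and let $D:=\{t\mid J_t\ne J'_t\}$.
Assume that $0\notin D$ and $S_1=S'_1$. Put $t_0:=\min D$.
\begin{enumerate}
\item The elements of $J_{t_0}$ and those of $J'_{t_0}$ have the same sum.
\item We have $|D|\ge3$.
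\item If moreover some $\al$ satisfies $n(\al)=n'(\al)>\max D$ and
$S_\al=S'_\al$, then $|D|\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $t\in D$ and $k\ge1$ put
\[
 p_t(k):=\sum_{\om\in J_t}\om^k-\sum_{\om\in J'_t}\om^k .
\]
The maps $\om\mapsto\om^k$ span the functions on $\bmu_e$, so these numbers are
not all zero. Let $k_0$ be the least $k$ for which some $p_t(k)$ is nonzero. The
$J_t$ and the $J'_t$ both partition $\bmu_e$, so $\sum_tp_t(k_0)=0$. Hence
$p_t(k_0)\ne0$ for at least two $t\in D$.

Suppose that $S_\al=S'_\al$, and that $s:=n(\al)=n'(\al)$ is either smaller or
larger than all elements of $D$. Cancel from \eqref{schur} the factors whose
level is not in $D$, and take logarithms. We obtain
\[
 \sum_{t\in D}\ \sum_{k\ge k_0}\frac{\al^{-k}p_t(k)}{k}\,y^{k(t-s)}=0,
\]
a formal series whose exponents all have the same sign. The exponent closest to
$0$ occurs only once: for $k=k_0$ and for the element $t$ of $D$ closest to $s$.
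So $p_t(k_0)=0$ for this $t$.

Taking $\al=1$ gives $p_{t_0}(k_0)=0$. Thus $p_{t_0}(k)=0$ for all $k\le k_0$,
which proves (1), and $D$ has two elements besides $t_0$, which proves (2). In
case (3) we also get $p_{\max D}(k_0)=0$, so $D$ has two elements strictly
between its extremes.
\end{proof}

\begin{corollary}\label{smallorder}
Let $n,n'$ be level functions which vanish only at $1$ and satisfy $S_1=S'_1$.
Then $n=n'$ in each of the following cases:
\begin{enumerate}
\item $e$ is prime;
\item $e=4$, and $n,n'$ are bounded above by a number $m$ with $\deg S_1\ge2m$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $n\ne n'$. By Lemma~\ref{key}(1), $J_{t_0}$ and $J'_{t_0}$ are
distinct subsets of $\bmu_e\setminus\{1\}$ with the same sum. For $e$ prime this
is impossible, since $\bmu_e\setminus\{1\}$ is linearly independent over $\BQ$.

For $e=4$, after exchanging $n$ and $n'$ if necessary, it means that
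$n(\pm i)=t_0$ and $n'(\pm i)\ne t_0$. Put $c=n(-1)$ and $c'=n'(-1)$. Then
$S_1=(1+y^{2t_0})(1+y^c)$ has real coefficients. This forces
$n'(i)=n'(-i)=:t$, and $t>t_0$ by minimality of $t_0$. From
\[
 (1+y^{2t_0})(1+y^c)=(1+y^{2t})(1+y^{c'})
\]
we get $c=2t>2t_0$. Hence $\deg S_1=2t_0+c<2c\le2m$, a contradiction.
\end{proof}

\section{Axioms for spetses}

\subsection{The axioms used}

Let $W\subset\mathrm{GL}(V)$ be spetsial, with field of definition $K$, and let
$\BG=(V,W)$. A \emph{system} for $W$ consists of a finite set $\Uch(\BG)$, a
degree map $\Deg:\Uch(\BG)\to K[x]$ and a Frobenius eigenvalue map $\Fr$,
together with such data for each split Levi subcoset $\BL=(V,W_\BL)$. They must
satisfy the seven axioms listed in \cite[\S6.8]{BMM}. The values of $\Fr$ are
roots of unity times rational powers of $x$, taken modulo $x^\BZ$. We write
$\delta(\rho):=\delta(\Deg(\rho))$, and recall the parts of the axioms
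\cite[\S\S4.3, 5.1]{BMM} that we need.

\medskip\noindent\textbf{(P) Products.}
The characters of a product are the pairs of characters of its factors. The maps
$\Deg$ and $\Fr$ are multiplicative, and the Harish-Chandra data below decompose
accordingly. A torus has one character, with $\Deg=\Fr=1$.

\medskip\noindent\textbf{(S) Principal series.}
Let $w\in W$ be $\z$-regular, where $\z=\z_d^a$ and $0\le a<d$. Put
$y=\z^{-1}x$. The centralizer $W(w)$ is a reflection group on the $\z$-eigenspace
of $w$. It has a Hecke algebra $\CH(\z)$ with a bijection $\chi\mapsto\rho_\chi$
from $\Irr\CH(\z)$ onto
\[
 \Uch(\BG,\z):=\{\rho\in\Uch(\BG)\mid\Deg(\rho)(\z)\ne0\},
\]
such that
\[
 \Deg(\rho_\chi)=\pm\Feg(R_w)/S_\chi,\qquad
 \Fr(\rho_\chi)\equiv\z^{l(\mathbf b)}\om_\chi(\mathbf b).
\]
Here $\Feg(R_w)$ is the fake degree of the torus of type $w$, and $\om_\chi$ is
the central character of $\chi$. The element $\mathbf b$ is the central lift of
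$w$ to the braid group of $W(w)$ with $\mathbf b^d=\boldsymbol\pi^a$, where
$\boldsymbol\pi$ is the full twist, and $l(\mathbf b)$ is its length in the braid
group of $W$. Characters $\chi$ which are conjugate over $\BC(x)$ have the same
Schur element. The formula for $\Fr$ holds up to a permutation of these
conjugates.

Let $I$ be a reflecting hyperplane of $W(w)$. Let $W_I$ be its fixator in $W$,
let $e_I$ be the order of its fixator in $W(w)$, and put
$m_I:=(\Nr_{W_I}+\Nh_{W_I})/e_I$. The algebra $\CH(\z)$ must be spetsial of
compact type, which includes the following conditions.
\begin{itemize}
\item[(S1)] The parameters attached to $I$ are $\om^{-1}y^{m_I-n(\om)}$
($\om\in\bmu_{e_I}$), for a level function with $0<n(\om)\le m_I$ when $\om\ne1$.
They form a set stable under conjugation over $\BC(x)$.
\item[(S2)] The corresponding element $S_1$ of \eqref{schur} is the fake degree
of the torus of type $w$ in the coset $W_Iw$. This polynomial has degree
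$\Nr_{W_I}$ and does not depend on the system. If $W(w)$ is cyclic, it is
$\Feg(R_w)$.
\end{itemize}

\medskip\noindent\textbf{(E) Ennola transform.}
For $z\in ZW$, the algebra $\CH(z\z)$ is obtained from $\CH(\z)$ by substituting
$z^{-1}x$ for $x$. So are the degrees of $\Uch(\BG,z\z)$ from those of
$\Uch(\BG,\z)$, up to sign.

\medskip\noindent\textbf{(H) Harish-Chandra series.}
A character $\lambda\in\Uch(\BL)$ is \emph{cuspidal} if its degree vanishes at
$x=1$ to order exactly the rank of $W_\BL$. The set $\Uch(\BG)$ is partitioned
into series, indexed by the conjugacy classes of cuspidal pairs $(\BL,\lambda)$.
The stabilizer $W_\BG(\BL,\lambda)$ of $\lambda$ in $W_\BG(\BL)=N_W(W_\BL)/W_\BL$
has a Hecke algebra $\CH_\BG(\BL,\lambda)$. Its parameters are roots of unity
times rational powers of $x$, and it specializes to the group algebra at $x=1$.
Its irreducible characters $\chi$ index the series, and
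\[
 \Deg(\rho_\chi)=\Deg(\lambda)\,\frac{P_W}{P_{W_\BL}\,S_\chi},\qquad
 \Fr(\rho_\chi)=\Fr(\lambda).
\]
For $W_\BL=1$ the parameters are $x,\z_e,\dots,\z_e^{e-1}$ at a hyperplane of
order $e$, and the series is $\Uch(\BG,1)$. We write $\rho_\phi$ for the element
of this series attached to $\phi\in\Irr W$. Its degree does not depend on the
system.

\medskip\noindent\textbf{(R) Reduction to the cyclic case.}
The parameters of $\CH_\BG(\BL,\lambda)$ at a hyperplane $H$ are those of
$\CH_{\BG_H}(\BL,\lambda)$, where $\BG_H=(V,W_H)$ and $W_H$ is the fixator of $H$
in $W$.

\medskip\noindent\textbf{(F) Families.}
The set $\Uch(\BG)$ is partitioned into families, on which $\delta$ is constant.
For each family $\CF$,
\[
 \sum_{\rho\in\CF}\Deg(\rho)(x)\,\Deg(\rho)^*(x')
 =\sum_{\phi\,:\,\rho_\phi\in\CF}\Feg(\phi)(x)\,\Feg(\phi)(x').
\]
Here $*$ conjugates the coefficients, and $\Feg(\phi)\in\BZ[x]$ is the fake
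degree of $\phi$.

\subsection{Two consequences}

The \emph{type} of a character $\rho$ is the pair $(\{\pm\Deg(\rho)\},\Fr(\rho))$.
From now on $\Uch$ and $\Uch'$ are two systems for $W$, and primes refer to the
second.

\begin{lemma}\label{mass}
\begin{enumerate}
\item For $\xi\in\BC$ and $j\in\BZ$, the sum
$\sum_{\delta(\rho)=j}|\Deg(\rho)(\xi)|^2$ is the same in both systems.
\item If each type occurs at least as often in $\Uch'(\BG)$ as in $\Uch(\BG)$,
then each type occurs equally often.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $x=\xi$ and $x'=\bar\xi$ in (F), and add over the families with $\delta=j$.
The right-hand side does not depend on the system, which proves (1). By (1), any
extra character of $\Uch'(\BG)$ would have degree $0$. This is excluded by (H).
\end{proof}

\begin{lemma}\label{same}
If $\CH(\z)=\CH'(\z)$, then each type whose degree does not vanish at $\z$ occurs
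equally often in both systems.
\end{lemma}

\begin{proof}
All characters of such a type lie in the principal $\z$-series. By (S), the
multiset of types in that series is determined by the algebra.
\end{proof}

\section{Determination of $\Uch(\BG)$}

In this section $W$ is irreducible.

\subsection{Small roots}

\begin{definition}
Let $w$ be $\z$-regular. We call $\z$ \emph{small} if $\z\in ZW$ or if all
reflections of $W(w)$ have order at most $5$. We call $\z$ \emph{cyclic} if
$W(w)$ is cyclic and its order is that of $z\z$ for some $z\in ZW$. A character
is \emph{hard} if its degree vanishes at every small root.
\end{definition}

\begin{proposition}\label{small}
If $\z$ is small, then $\CH(\z)=\CH'(\z)$.
\end{proposition}

\begin{proof}
Fix a hyperplane $I$ of $W(w)$. By (S2), the two level functions have the same
$S_1$, of degree $\sum_\om n(\om)=\Nr_{W_I}$.

If $\z\in ZW$, then $W_I$ is cyclic of order $e_I$. So $m_I=1$ and
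$\Nr_{W_I}=e_I-1$, and (S1) forces $n(\om)=n'(\om)=1$ for all $\om\ne1$.

Otherwise $e_I\le5$ and Corollary~\ref{smallorder} applies. Indeed, for $e_I=4$
the inequality $\Nr_{W_I}\ge\Nh_{W_I}$ gives $\deg S_1\ge2m_I$.
\end{proof}

\subsection{Cyclic roots}

\begin{proposition}\label{cyclic}
Assume that $W(w)$ is cyclic and that $\z$ has order $e=|W(w)|$. Let $\Delta$ be
the set of values of $\delta$ on the hard characters of $\Uch(\BG,\z)$. Then
$\CH(\z)=\CH'(\z)$ in each of the following cases:
\begin{enumerate}
\item $|\Delta|\le2$;
\item $|\Delta|=3$, and some $\rho\in\Uch(\BG,\z)$ has $\delta(\rho)>\max\Delta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $n,n'$ be the two level functions, and let $\rho_\al$ be the character
attached to the parameter $u_\al$. We have $S_1=S'_1$ and
$\Deg(\rho_\al)=\pm S_1/S_\al$. By \eqref{delta},
\[
 \delta(\rho_\al)=e\,n(\al),\qquad \Deg(\rho_\al)(\z)=\pm1 .
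\]
The same holds in the second system. So Lemma~\ref{mass}(1), with $\xi=\z$, gives
\begin{equation}\label{count}
 |J_t|=|J'_t|\quad\text{for all }t.
\end{equation}

We claim that \emph{if $\rho_\al$ is not hard, then $n'(\al)=n(\al)$ and
$S'_\al=S_\al$.} By Proposition~\ref{small} and Lemma~\ref{same}, the second
system has a character of the same type. It lies in $\Uch'(\BG,\z)$, so it is
attached to a parameter $u'_\beta$. Comparing the values of $\delta$ gives
$n'(\beta)=n(\al)$.

Write $\z=\z_e^a$ with $a$ prime to $e$. The braid group of $W(w)$ is generated
by a braid reflection $\mathbf s$ with $\mathbf s^e=\boldsymbol\pi$, so
$\mathbf b=\mathbf s^a$. The equality of Frobenius eigenvalues therefore says
that $u^a\equiv u'^{\,a}$ modulo $x^\BZ$, for some conjugates $u$ of $u_\al$ and
$u'$ of $u'_\beta$. These are parameters of the same level, so $u/u'\in\bmu_e$.
Since $a$ is prime to $e$, we get $u=u'$.

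By (S1), $u_\al$ is thus a parameter of $\CH'(\z)$, conjugate to $u'_\beta$. Hence
$n'(\al)=n(\al)$ and $S'_\al=S'_\beta=\pm S_\al$. The sign is $+$ by
\eqref{delta}, and the claim is proved.

If $et\notin\Delta$, the claim gives $J_t\subseteq J'_t$, and then $J_t=J'_t$ by
\eqref{count}. So the set $D$ of Lemma~\ref{key} is contained in $\frac1e\Delta$.
It does not contain $0$, by (S1). If $n\ne n'$, case (1) contradicts
Lemma~\ref{key}(2). In case (2) the character $\rho$ is not hard, so the claim
applies to it, and we contradict Lemma~\ref{key}(3).
\end{proof}

\subsection{What is taken from the tables}\label{input}

Let $W$ be a primitive irreducible spetsial group, or $G(3,1,2)$. We use the
following three facts.

\begin{itemize}
\item[(T0)] The data given in \cite{BMM} form a system for $W$. For the Coxeter
groups these are Lusztig's data \cite[Ch.~13]{Ca}, \cite{Lu2}.
\end{itemize}
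From now on $\Uch$ denotes this system, while $\Uch'$ remains arbitrary.
\begin{itemize}
\item[(T1)] Each tabulated degree is nonzero at some small or cyclic root, with
exceptions only for $G_{26}$ and $G_{32}$. The exceptional characters lie in
Harish-Chandra series with $W_\BL=Z_3$ or, for $G_{32}$, with
$W_\BL=Z_3\times Z_3$.
\item[(T2)] If $\z$ is cyclic, $\delta$ takes at most two values on the hard
characters of $\Uch(\BG,\z)$, unless $W=G_{27}$. For $G_{27}$ these values lie in
$\{30,45,60\}$, and there is a character of degree $x^{45}$.
\end{itemize}
Fact (T0) is the existence half of the theorem. Facts (T1) and (T2) concern the
zeros of the tabulated polynomials and say nothing about other systems. The
appendix explains where they come from. In \S\ref{HC} we also read off the
series of three corank one pairs from the tables.

\begin{proposition}\label{regular}
We have $\CH(\z)=\CH'(\z)$ for every small or cyclic root $\z$. If $W$ is neither
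$G_{26}$ nor $G_{32}$, each type occurs equally often in $\Uch(\BG)$ and
$\Uch'(\BG)$.
\end{proposition}

\begin{proof}
Small roots are covered by Proposition~\ref{small}. For a cyclic root we may
assume, by (E), that $\z$ has order $|W(w)|$. Then Proposition~\ref{cyclic}
applies by (T2); for $G_{27}$ note that $\delta(x^{45})=90$. The second assertion
follows from (T1) and Lemmas~\ref{same} and~\ref{mass}(2).
\end{proof}

\subsection{Harish-Chandra series of $G_{26}$ and $G_{32}$}\label{HC}

By Proposition~\ref{regular} and (P), each of $Z_3$ and $Z_3\times Z_3$ has a
single cuspidal character $\lambda$ in any system, and its type does not depend
on the system.

\begin{proposition}\label{hc}
Let $W=G_{26}$ and $W_\BL=Z_3$, or let $W=G_{32}$ and $W_\BL=Z_3$ or
$Z_3\times Z_3$. Then the series of $(\BL,\lambda)$ has the same multiset of types
in both systems.
\end{proposition}

\begin{proof}
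Since $\lambda$ is the only cuspidal character, $W_\BG(\BL,\lambda)=W_\BG(\BL)$ in
both systems. By (H), it suffices to show that the parameters at each hyperplane
$H$ agree up to a common factor.

The group $W_H$ is a parabolic subgroup containing $W_\BL$ with corank one. So it
is one of
\[
 Z_3\times Z_2,\quad Z_3\times Z_3,\quad G_4,\quad G(3,1,2),\quad
 G_4\times Z_3,\quad G_{25}.
\]
By (R) and (P), the parameters are those of a corank one pair in an irreducible
factor $M$ of $W_H$. If $M$ is cyclic, they are prescribed by (H). The other cases,
with their tabulated parameters, are
\[
\begin{array}{|c|c|l|}\hline
 M&\text{Levi subgroup}&\text{parameters}\\ \hline
 G_4&Z_3&x^3,\ -1\\
 G(3,1,2)&Z_3&\z_3x^2,\ \z_3^2x^2,\ 1\\
 G_{25}&Z_3\times Z_3&x^3,\ -\z_3^2x^3,\ \z_3x^2,\ -\z_3x^2,\ -1,\ \z_3^2\\ \hline
\end{array}
\]
Let $e$ be the number of parameters. In each case the tabulated system for $M$
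has exactly $e$ characters with the same Frobenius eigenvalue, and the same order
of vanishing at $1$, as the cuspidal character of the Levi subgroup. By
Proposition~\ref{regular} the second system has $e$ such characters too, of the
same types. By (H), they form the series in both systems. So the two cyclic
algebras have the same multiset of Schur elements, the signs being fixed by the
value $e$ at $x=1$.

A Schur element has valuation $0$ exactly when its parameter has maximal degree.
We may therefore choose parameters $u_1$ and $u'_1$ of maximal degree with the
same Schur element. Dividing by them gives level functions $n,n'$, with $y=x$ and
$S_1=S'_1$. By \eqref{delta}, $n$ and $n'$ have the same multiset of values.

In the table, $J_0$ has at most one element $\om\ne1$, and the constant term of
$S_1$ is then $1-\om$. Hence $J_0=J'_0$. Finally, $n$ has at most two nonzero
values, so $n=n'$ by Lemma~\ref{key}(2).
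\end{proof}

\subsection{The main theorem}

Call a nonzero polynomial \emph{positive} if its first nonzero Taylor coefficient
at $x=1$ has argument in $[0,\pi)$. To \emph{normalize} the degrees, we multiply
each Harish-Chandra series by the sign which makes the degree of its cuspidal
character positive.

\begin{theorem}[Brou\'e--Malle--Michel]
Let $W$ be a primitive irreducible spetsial reflection group, with split coset
$\BG$. There is a system for $W$, and it is unique up to the signs of the cuspidal
degrees. More precisely, for any two systems there is a bijection
$\Uch(\BG)\to\Uch'(\BG)$ which preserves $\Fr$ and the normalized degrees.
\end{theorem}

\begin{proof}
Existence is (T0), which we quote. For uniqueness we may take $\Uch$ to be the
tabulated system.

Consider a type occurring in $\Uch(\BG)$. If its degree is nonzero at a small or
cyclic root, it occurs equally often in $\Uch'(\BG)$, by Proposition~\ref{regular}
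and Lemma~\ref{same}. If not, then by (T1) all characters of that type lie in the
series of Proposition~\ref{hc}, so it occurs at least as often in $\Uch'(\BG)$.
Lemma~\ref{mass}(2) now gives a bijection which preserves types.

It remains to compare signs. In the series of $(\BL,\lambda)$, the value of
$\Deg(\rho_\chi)/\Deg(\lambda)$ at $x=1$ is
\[
 \frac{|W:W_\BL|\,\chi(1)}{|W_\BG(\BL,\lambda)|}>0 .
\]
So all normalized degrees are positive. Two positive polynomials which agree up
to sign are equal.
\end{proof}

\begin{remark}
The proof makes no use of Rouquier blocks, or of the stability of families under
Ennola transforms.

It also yields a recursion for the parameters. Suppose that only two levels
$t<t'$ are unknown. The coefficient of $y^{kt}$ in $\log S_1$ gives the $k$-th
power sum of $J_t$ in terms of known levels and lower power sums of $J_{t'}$. The
$k$-th power sum of $J_{t'}$ then follows by taking complements. This recursion
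does not show that the resulting data satisfy the axioms.
\end{remark}

\appendix
\section{Tables}

\subsection{Fact (T1)}
For symmetric groups every character lies in $\Uch(\BG,1)$. For $Z_e$ and
$G(3,1,2)$ every tabulated degree is nonzero at some element of $ZW$. So these
groups have no hard characters.

Let $W$ be exceptional. We quote from \cite[\S\S6.1, 6.6]{BMM} that every
tabulated character lies in some principal series, apart from one character of
$G_{26}$ and fourteen of $G_{32}$. These lie in the Harish-Chandra series named
in (T1).

By the classification of regular elements (\cite{Sp}, \cite[Ch.~11]{LT}), $W(w)$
is either cyclic or exceptional. In the second case its reflections have order at
most $5$, so $\z$ is small. In the first case its order is the least common
multiple of $|ZW|$ and the order of $\z$, so $\z$ is cyclic. The only exceptions
are the roots of order $4$ or $12$ for $G_{14}$. They are not needed, since no hard
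character of $G_{14}$ has degree divisible by $\Phi_8\Phi_{24}$.

\subsection{Fact (T2), except for $G_{32}$ and $G_{34}$}
For each group the table gives a set $X$ of small roots, and a list of families
containing all characters whose degree vanishes on $X$. A family is named by the
valuation $a$ of its degrees. The entries are read from the factorized degrees in
\cite[Appendix~A]{BMM}, \cite[\S13.9]{Ca} and \cite{Lu2}.
\[
\begin{array}{|c|c|c||c|c|c|}\hline
 W&X&a&W&X&a\\ \hline
 G_4&\bmu_2&1,\,4&G_{27}&\bmu_6&1,\,6,\,16\\
 G_6&\bmu_4&1,\,10&G_{28}=F_4&\bmu_4\cup\bmu_6&\text{none}\\
 G_8&\bmu_4&2,\,6&G_{29}&\bmu_4&6\\
 G_{14}&\bmu_6&1,\,9&G_{30}=H_4&\bmu_{10}&6\\
 G_{23}=H_3&\bmu_2&1,\,6&G_{33}&\bmu_6&\text{none}\\
 G_{24}&\bmu_2&1,\,8&G_{35}=E_6&\bmu_6&\text{none}\\
 G_{25}&\bmu_6&6&G_{36}=E_7&\bmu_6&\text{none}\\
 G_{26}&\bmu_6&6,\,21&G_{37}=E_8&\text{all small roots}&16\\ \hline
\end{array}
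\]
Since $\delta$ is constant on families, this gives (T2). The three families of
$G_{27}$ have $\delta=30,45,60$.

\subsection{Fact (T2) for $G_{32}$ and $G_{34}$}
Here it is quicker to use the parameters. Up to multiplication by $ZW$ and
conjugation over $K=\BQ(\z_3)$, the cyclic roots are $\z_5$ and $\z_8$ for $G_{32}$,
and $\z_7$ for $G_{34}$. Conjugate roots have the same principal series, and (E)
preserves both $\delta$ and hardness. So these three roots suffice.

Write the quotient of a parameter by the leading one as $cx^{-n}$. The lists in
\cite[Appendix~A]{BMM} become:
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{|c|c|l|}\hline
 W,\ \z&c&\text{levels $n$, for each such $c$}\\ \hline
 G_{32},\ \z_5&1&0,\,2,\,\frac83,\,3,\,4\\
 &\z_3^{\pm1}&2,\,\frac52,\,\frac83,\,3,\,4\\
 &-\z_3^{\pm1}&1,\,2,\,\frac52,\,3,\,4\\
 &c^5=-1&3\\ \hline
 G_{32},\ \z_8&1&0,\,2,\,3,\,\frac{10}3,\,4\\
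 &\z_3^{\pm1}&2,\,3,\,\frac{10}3,\,4,\,5\\
 &-\z_3^{\pm1}&3,\,4,\,5\\
 &-1,\ \pm i&3\\ \hline
 G_{34},\ \z_7&1&0,\,2,\,\frac83,\,3,\,\frac{10}3,\,4,\,6\\
 &\z_3^{\pm1}&2,\,\frac52,\,\frac83,\,3,\,\frac{10}3,\,\frac72,\,4\\
 &-\z_3^{\pm1}&1,\,2,\,\frac52,\,3,\,\frac72,\,4,\,5\\
 &c^7=-1&3\\ \hline
\end{array}
\]
At $x=\xi\ne0$, the order of vanishing of $S_\al$ is the number of other
parameters taking the same value as $u_\al$. Hence $\Deg(\rho_\al)(\xi)\ne0$
exactly when $u_\al$ and $u_1$ share their values with equally many parameters.

Taking $\xi=1$, we see that a row as long as the row $c=1$ contains no hard
character. For $\z_5$ and $\z_7$ this leaves only the level $3$.

For $\z_8$ it leaves the levels $3$, $4$ and $5$, and we take $\xi=-1$. The value
$1$ is taken five times: by $1$, $x^{-2}$, $x^{-4}$, $-x^{-3}$ and one quotient of
level $\frac{10}3$. The value $\z_3$ is also taken five times: by $-\z_3x^{-5}$,
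$\z_3x^{-2}$, $\z_3x^{-4}$, $-\z_3x^{-3}$ and one quotient of level $\frac{10}3$.
The same holds for $\z_3^2$. So no character of level $5$ is hard, and only the
levels $3$ and $4$ remain. As $\delta(\rho_\al)=e\,n(\al)$, this proves (T2).

\end{document}
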